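\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{clm}{Claim}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{struct-lem}{Structural Lemma}
\def\vph{\varphi}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\hfill$\diamondsuit$\par\smallskip}

\title{Kempe Equivalent List Edge-Colorings of Planar Graphs\\ with Maximum Degree at Least 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a planar graph with maximum degree $\Delta$, and give each edge a list
of $\Delta$ colors. Cranston proved that if $\Delta\ge 15$, then any two
edge-colorings from these lists are joined by a sequence of Kempe swaps that
respect the lists. We prove the same for $\Delta\ge 12$. This is the whole range
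in which Borodin, Kostochka, and Woodall showed that such colorings exist. We also
improve their theorem: the colorings exist whenever $\Delta\ge 11$.
\end{abstract}

\section{Introduction and Main Results}

In a proper edge-coloring, the edges colored $\alpha$ or $\beta$ form disjoint
paths and even cycles, called \emph{$(\alpha,\beta)$-chains}. A \emph{Kempe swap}
exchanges the two colors on one chain. These swaps are the basic tool of
edge-coloring, and it is natural to ask when they connect all the colorings of a
graph. For ordinary edge-colorings such questions go back to Vizing, whose
interchange conjecture was proved for simple graphs by Narboni~\cite{narboni}.

Our subject is the version with lists. A \emph{$k$-assignment} $L$ gives each edge
$e$ a set $L(e)$ of $k$ colors, and an \emph{$L$-coloring} is a proper
edge-coloring that colors each edge from its list. A swap is \emph{valid} if it
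leads from one $L$-coloring to another, and two $L$-colorings are \emph{equivalent}
if a sequence of valid swaps joins them. We call $G$ \emph{$L$-swappable} if it has
an $L$-coloring and all its $L$-colorings are equivalent. The corresponding notion
for vertex-coloring was studied by Cranston and Mahmoud~\cite{CM}, by Chakraborty,
Feghali, and Mahmoud~\cite{CFM}, and by Wang~\cite{wang}. In their results, each
vertex has at least as many colors as neighbors.

Now let $G$ be planar, with maximum degree $\Delta$. Every $(\Delta+1)$-assignment
admits a coloring when $\Delta\ge 9$, by a theorem of Borodin~\cite{borodin}, and
also when $\Delta=8$, by a theorem of Bonamy~\cite{bonamy}. Every
$\Delta$-assignment admits a coloring when $\Delta\ge 12$, by a theorem of Borodin,
Kostochka, and Woodall~\cite{BKW}. Cranston~\cite{cranston} proved that $G$ is
$L$-swappable for every $(\Delta+1)$-assignment $L$ when $\Delta\ge 9$, and for
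every $\Delta$-assignment $L$ when $\Delta\ge 15$. We improve both results on
$\Delta$-assignments; as far as we know, each was the best available.

\begin{mainthm}
\label{main1}
Let $G$ be a simple planar graph and let $k\ge\max\{12,\Delta(G)\}$. Then $G$ is
$L$-swappable for every $k$-assignment $L$ to its edges.
\end{mainthm}

\begin{mainthm}
\label{main2}
Let $G$ be a simple planar graph with $\Delta(G)\le 11$. Then $G$ has an
$L$-coloring for every $11$-assignment $L$ to its edges.
\end{mainthm}

Together these theorems prove the List Edge-Coloring Conjecture for planar graphs
with $\Delta\ge 11$. With identical lists, the first shows that all
$\Delta$-edge-colorings of a planar graph with $\Delta\ge 12$ are Kempe equivalent.

The constant 12 in Main Theorem~\ref{main1} cannot be lowered below 6. To see this,
take a $k$-regular planar graph with $2\le k\le 5$, give its edges distinct colors,
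and fix an Eulerian orientation of its line graph. Let the list of an edge consist
of its own color and those of its $k-1$ outneighbors. No swap is valid, but shifting
the colors around a directed cycle gives a second $L$-coloring. We do not settle
swappability for $\Delta$-assignments when $6\le\Delta\le 11$, and we do not improve
Cranston's bound for $(\Delta+1)$-assignments.

\subsection{Proof Outline}

Fix $k\ge 11$ and a graph $G$ with $\Delta(G)\le k$. An edge $uv$ is \emph{light} if
$d(u)+d(v)\le k+1$. A vertex is \emph{small} if it has degree 2 or 3, and it is
\emph{rich} if it has at least two neighbors of degree 2. If $G$ has no light edge,
then every neighbor of a small vertex has degree at least $k-1$.

A \emph{crown} with \emph{center} $w$ consists of $w$ and a path
\[
P=u_0w_1u_1w_2\cdots u_{r-1}w_ru_r \qquad (r\ge 1)
\]
in $G-w$ such that every $u_i$ is adjacent to $w$, the ends $u_0$ and $u_r$ have
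degree 2, and the other $u_i$ have degree 3. We call $P$ the \emph{rim} and
$w_1,\ldots,w_r$ the \emph{rim vertices}. The name and the basic shape come from
Cole, Kowalik, and \v{S}krekovski~\cite{CKS}, who used crowns to reprove the theorem
of~\cite{BKW}. Suppose $w$ has $t$ small neighbors, of which $m$ have degree 2. The
crown is \emph{heavy} if
\begin{itemize}
\item[(H1)] either $t\ge 6$, or $t=5$ and $m\ge 4$; and
\item[(H2)] if $r=1$ and $m=2$, then $w$ and $w_1$ have a common neighbor of degree 3.
\end{itemize}

For swappability we need more than a crown. A \emph{tail} of the crown is a walk
$z_0\ell_1z_1\cdots\ell_nz_n$, with $n\ge 1$ and $z_{i-1}\ne z_i$ for all $i$, in
which the \emph{links} $\ell_1,\ldots,\ell_n$ are distinct small vertices outside
the crown, and the following hold.
\begin{itemize}
\item[(T1)] We have $z_0\in\{w,w_1,\ldots,w_r\}$. The vertices $z_1,\ldots,z_{n-1}$
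are distinct and lie outside the crown. The vertex $z_n$ lies in the crown or in
$\{z_1,\ldots,z_{n-2}\}$.
\item[(T2)] If $\ell_i$ has degree 3, then its third neighbor, called its
\emph{pivot}, lies in $\{w,z_0,\ldots,z_{i-2}\}$.
\item[(T3)] If $z_0\ne w$ and $z_0$ is a pivot, then either $z_n=z_0$, or $z_0$ is
the pivot of a link $\ell_i$ such that $i=n$ or $z_i$ is rich.
\end{itemize}

For a set $X$ of vertices, let $a(X):=\sum_{v\in X}(d(v)-8)/2$. A nonempty set $T$
of small vertices is \emph{dense} if $|T|\ge a(N(T))$. We prove the next two lemmas
in Section~\ref{structural-sec}, by discharging.

\begin{struct-lem}
\label{struct1}
Let $k\ge 12$, and let $G$ be a connected simple plane graph with
$1\le\Delta(G)\le k$. Then $G$ has a light edge, or a heavy crown with a tail.
\end{struct-lem}

\begin{struct-lem}
\label{struct2}
Let $k=11$, and let $G$ be a connected simple plane graph with $1\le\Delta(G)\le k$.
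Then $G$ has a light edge or a dense set.
\end{struct-lem}

In Section~\ref{swap-sec} we show that these configurations are reducible. The
configurations in~\cite{cranston} give each edge at least as many colors as adjacent
edges. In ours, an edge at a 3-vertex may have one color fewer, and this is the main
difficulty.

\begin{lem}
\label{crown-lem}
Let $k\ge 12$, let $G$ be a graph with $\Delta(G)\le k$ and no light edge, and let
$L$ be a $k$-assignment. If $G$ has a heavy crown with a tail, and every proper
subgraph of $G$ is $L$-swappable, then $G$ is $L$-swappable.
\end{lem}

\begin{lem}
\label{dense-lem}
Let $k=11$, let $G$ be a graph with $\Delta(G)\le k$ and no light edge, and let $L$
be a $k$-assignment. If $G$ has a dense set, and every proper subgraph of $G$ has an
$L$-coloring, then so does $G$.
\end{lem}

\begin{proof}[Proof of Main Theorems~\ref{main1} and~\ref{main2}]
Fix $k$, with $k=11$ for the second theorem, and take a counterexample $G,L$ that is
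minimal under taking subgraphs. Then $G$ is connected and has an edge. A light edge
is adjacent to at most $k-1$ other edges. So, by Lemma~\ref{greedy-lem} below, $G$
has no light edge. For $k\ge 12$, Structural Lemma~\ref{struct1} and
Lemma~\ref{crown-lem} now give a contradiction. For $k=11$, we use Structural
Lemma~\ref{struct2} and Lemma~\ref{dense-lem}.
\end{proof}

\subsection{Definitions and Terminology}

Graphs are simple unless we call them multigraphs. A \emph{$j$-vertex} has degree
$j$, and a \emph{$j$-neighbor} is a neighbor of degree $j$. Every coloring is a
proper coloring of edges from their lists.

Two colorings are \emph{$(\alpha,\beta)$-adjacent}, or simply \emph{adjacent}, if
they become equal when $\alpha$ and $\beta$ are identified. We also use this term
for colorings from two different list assignments. Adjacent $L$-colorings are
equivalent, since we can swap the chains on which they differ one at a time. Two
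list assignments $R$ and $R'$ \emph{agree outside} $\{\alpha,\beta\}$ if
$R(e)\setminus\{\alpha,\beta\}=R'(e)\setminus\{\alpha,\beta\}$ for all $e$. In that
case $e$ is \emph{double} if $\alpha,\beta\in R(e)\cap R'(e)$.

Whenever we fix the colors of some edges, we delete those colors from the lists of
adjacent edges. A valid swap on the remaining edges is then valid in the whole graph.

\section{Swappability Lemmas}
\label{swap-sec}

We start with the list version of a lemma of Las Vergnas and Meyniel~\cite{lVM}; see
also~\cite{cranston}. A set of edges with lists is \emph{greedy} if we can remove
its edges one at a time so that each, when removed, has more colors than remaining
adjacent edges.

\begin{lem}
\label{greedy-lem}
Suppose an edge $e$ of $G$ is adjacent to fewer than $|L(e)|$ edges. Then every
$L$-coloring of $G-e$ extends to $G$, and if $G-e$ is $L$-swappable, then so is $G$.
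Hence every greedy set of edges is swappable.
\end{lem}
\begin{proof}
Some color is always available for $e$, and two extensions of one coloring differ by
a valid swap. Now take $(\alpha,\beta)$-adjacent colorings of $G-e$. If a color
outside $\{\alpha,\beta\}$ is available for $e$ in one of them, then it is available
in both. Otherwise both extend using $\alpha$ or $\beta$. Either way, they have
adjacent extensions.
\end{proof}

Let $B$ be a bipartite multigraph with a linear order on the edges at each vertex.
For $Y\subseteq E(B)$ and an edge $e=uv$, let $o_Y(e)$ be the number of edges of $Y$
that precede $e$ at $u$ plus the number that precede $e$ at $v$. The first statement
of the next lemma is Galvin's kernel argument~\cite{galvin}. To get the second, we
use a monotone iteration, as in Fleiner's treatment of stable
matchings~\cite{fleiner}.

\begin{lem}
\label{kernel-lem}
If $|R(e)|>o_{E(B)}(e)$ for all $e$, then $B$ has an $R$-coloring. If $R'$ satisfies
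the same bound and agrees with $R$ outside $\{\alpha,\beta\}$, then some
$R$-coloring is $(\alpha,\beta)$-adjacent to some $R'$-coloring. We can choose these
so that each $(\alpha,\beta)$-chain has at most one edge that is not double.
\end{lem}
\begin{proof}
We first show that for every $\nu:E(B)\to\{0,1,2\}$ there is a set $Y$ such that
\begin{equation}
\label{fixed}
e\in Y \iff o_Y(e)<\nu(e).
\end{equation}
Given $x:E(B)\to\{0,1,2\}$, scan the edges at each vertex of the first part in order.
Let $F_1(x)(e)$ be the number of edges accepted at that vertex before $e$, and accept
$e$ if $F_1(x)(e)+x(e)<\nu(e)$. Define $F_2$ in the same way for the second part.
Induction along each order shows that $x\le x'$ implies $F_i(x)\ge F_i(x')$. So
$F_2\circ F_1$ is monotone, and iterating it from 0 gives a fixed point $x$. The
scans that define $F_1(x)$ and $F_2(F_1(x))$ both accept exactly the edges with
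$F_1(x)(e)+x(e)<\nu(e)$. These edges form the desired set $Y$.

For the first statement, pick a color $\alpha$ and let $\nu(e):=|R(e)\cap\{\alpha\}|$.
Then $Y$ is a matching. Color it $\alpha$, delete it, and delete $\alpha$ from all
lists. By~\eqref{fixed} the hypothesis still holds, so we finish by induction.

For the second, let $\nu(e)$ be the smaller of $|R(e)\cap\{\alpha,\beta\}|$ and
$|R'(e)\cap\{\alpha,\beta\}|$. By~\eqref{fixed} and the first statement, we can color
$B-Y$ without $\alpha$ and $\beta$. Every $e\in Y$ has $o_Y(e)\le 1$, so the
components of $Y$ are paths and even cycles. On a component with $j$ edges, the
values of $o_Y$ sum to at least $j-1$. Hence at most one of its edges has $\nu(e)=1$,
and all the others are double. So $Y$ can be colored with $\alpha$ and $\beta$, both
from $R$ and from $R'$.
\end{proof}

We apply this lemma in the following setting. We have $\Delta(G)\le k$ and a
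$k$-assignment. Some edges are colored, some are \emph{absent} (temporarily deleted),
and the rest form a set $H$ in which each edge has exactly one small end. We may also
\emph{forbid} a color on an edge of $H$. Order the edges of $H$ at each small vertex.
The \emph{rank} of $e\in H$ is the number of edges at its small end that are colored
or precede $e$, plus the number of colors forbidden on $e$. A non-small vertex $v$
incident with $H$ is \emph{satisfied} if one of the following holds:
\begin{itemize}
\item at most $k-2$ edges at $v$ are present;
\item at most $k-1$ edges at $v$ are present, and one of them has rank at most 1;
\item $v$ has an edge of rank 0 and, if it has an edge of rank 2, a second edge of
rank at most 1.
\end{itemize}

\begin{cor}
\label{rank-cor}
If all ranks are at most 2 and all non-small vertices incident with $H$ are
satisfied, then the lists on $H$ meet the bound in Lemma~\ref{kernel-lem}, for orders
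that depend only on the given orders and ranks.
\end{cor}
\begin{proof}
Order the edges of $H$ at a non-small vertex $v$ by non-increasing rank. Suppose $v$
has $k-s$ present edges, of which $j$ lie in $H$. An edge of rank $\rho$ that is
preceded by $i$ edges at $v$ meets the bound whenever $i+\rho<j+s$. This is automatic
when $i\le j-3$. For the last two edges it holds because $v$ is satisfied.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dense-lem}]
Let $T$ be a minimal dense set, and let $H$ consist of the edges incident with $T$.
Each $v\in N(T)$ has degree 10 or 11; let $\delta(v):=d(v)-9$. For $X\subseteq N(T)$,
let $\delta(X):=\sum_{v\in X}\delta(v)$, and let $T_X$ be the set of vertices of $T$
with a neighbor in $X$. We have $|T_X|\ge a(X)$, since otherwise $T\setminus T_X$
would be a smaller dense set.

We claim that some $F\subseteq H$ has degree $\delta(v)$ at each $v\in N(T)$ and
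degree at most 2 at each vertex of $T$. By the max-flow min-cut theorem, it suffices
to show for all $X\subseteq N(T)$ that
\[
\sigma(X):=\sum_{u\in T}\min\{2,|N(u)\cap X|\}\ \ge\ \delta(X).
\]
Suppose $X$ is a minimal set for which this fails. Deleting $v$ from $X$ lowers
$\sigma$ by at most $\delta(v)-1$. So at most $\delta(v)-1$ vertices of $T$ have $v$
as their only neighbor in $X$. Since $2a(X)=\delta(X)+|X|$, we get
\[
\sigma(X)\ \ge\ 2|T_X|-(\delta(X)-|X|)\ \ge\ 2|X|\ \ge\ \delta(X).
\]
This contradiction proves the claim.

Since $F$ is bipartite with maximum degree at most 2, it splits into matchings $F_0$
and $F_1$. At each vertex of $T$, put its edge in $F_0$ first and its edge in $F_1$
next, if these exist. Now each 11-vertex of $N(T)$ has an edge of rank 0 and another
of rank at most 1, and each 10-vertex of $N(T)$ has an edge of rank at most 1. By
Corollary~\ref{rank-cor}, every $L$-coloring of $G-H$ extends to $G$.
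\end{proof}

The rest of this section proves Lemma~\ref{crown-lem}. We need one lemma for the rim
and one for the center. Let $Z$ be an even cycle with edges $p_1,\ldots,p_{2r}$ in
order, where $r=1$ is allowed and indices are taken modulo $2r$. Lists $R$ of size 2
on $Z$ are \emph{rotating} if there are colors $c_i$ such that
$R(p_i)=\{c_i,c_{i+1}\}$ for all $i$. For rotating lists,
\begin{equation}
\label{propagate}
\text{if $p_i$ has color $c_{i+1}$, then $p_{i+1}$ must have color $c_{i+2}$.}
\end{equation}
So $Z$ has exactly two colorings, namely $p_i\mapsto c_i$ and $p_i\mapsto c_{i+1}$.

\begin{lem}
\label{cycle-lem}
Let $R$ and $R'$ give lists of size at least 2 on $Z$ and agree outside
$\{\alpha,\beta\}$.
\begin{itemize}
\item[(a)] If $R$ is not rotating, then any two $R$-colorings are joined by valid
swaps, none of which involves all of $Z$.
\item[(b)] There are an $R$-coloring $\vph$ and an $(\alpha,\beta)$-adjacent
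$R'$-coloring such that every chain on which they differ has exactly one edge $e$
that is not double, and $R(e)\ne R'(e)$. If $R$ is rotating, then $\vph$ can be
either $R$-coloring.
\end{itemize}
\end{lem}
\begin{proof}
(a) Suppose some edge $e$ has three or more colors. Then $Z$ is greedy. We can replace
any swap on all of $Z$ by three swaps: give $e$ a third color, swap $Z-e$, and recolor
$e$.

So assume that all lists have size 2, and take colorings $\vph$ and $\psi$. If they
agree somewhere, then the edges where they differ form paths. These paths are greedy
with the lists $\{\vph(e),\psi(e)\}$, and we are done. So assume they differ
everywhere. Split $Z$ into maximal blocks of consecutive edges with equal lists.
There are at least two blocks, since $R$ is not rotating. If we can change $\vph$ to
$\psi$ on one block, then we are in the previous case. Otherwise, each block has an
end edge $e$ such that $\psi(e)=\vph(f)$ for an adjacent edge $f$ of another block;
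say the block points to that side. Two blocks cannot point to each other across one
boundary, since their lists differ. So all blocks point the same way around $Z$, and
$R$ is rotating, a contradiction.

(b) Apply Lemma~\ref{kernel-lem}, with $p_i$ preceding $p_{i+1}$ for each $i$. Then
make the $R'$-coloring agree with the $R$-coloring on every chain where this is
possible. This proves the first statement. If $R$ is rotating, assume by symmetry that
$\vph(p_i)=c_i$ for all $i$. An $(\alpha,\beta)$-chain equal to $Z$ has both colors in
all its $R$-lists. In any other chain this holds for all edges but the last, and the
last has exactly one of $\alpha,\beta$. Since $R'$-lists have size at least 2, the
edges with both colors are double, and the last edge has $\alpha$ or $\beta$ in its
$R'$-list. We swap the chain only if this last edge requires it.
\end{proof}

In the next lemma, $S$ is a set of $t$ edges at one vertex, and at least two of them
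are designated \emph{long}. We assume that either $t\ge 6$, or $t=5$ and at least four
edges are long. Lists on $S$ are \emph{admissible} if each long edge has at least
$t-1$ colors and each other edge has at least $t-2$. When $R$ and $R'$ agree outside
$\{\alpha,\beta\}$, an edge $e$ \emph{flips} if neither of $R(e)$ and $R'(e)$ contains
the other. That is, its list trades $\alpha$ for $\beta$, or $\beta$ for $\alpha$.

\begin{lem}
\label{star-lem}
Let $R$ be admissible.
\begin{itemize}
\item[(a)] $S$ has an $R$-coloring if and only if $|\bigcup_{e} R(e)|\ge t$.
\item[(b)] All $R$-colorings of $S$ are equivalent.
\item[(c)] Let $R'$ be admissible and agree with $R$ outside $\{\alpha,\beta\}$, and
suppose at most two edges flip. Let $I(e):=R(e)\cap R'(e)$ and $U:=\bigcup_e I(e)$.
Some $R$-coloring is $(\alpha,\beta)$-adjacent to some $R'$-coloring if one of the
following holds.
\begin{itemize}
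\item[(i)] $|U|\ge t$.
\item[(ii)] $U\not\subseteq R(e)\cup R'(e)$ for some long edge $e$.
\item[(iii)] Two edges flip in opposite directions, no other list changes,
$\beta\notin U$, and the other $t-2$ lists are not all equal to one set of size $t-2$
that contains $\alpha$.
\end{itemize}
\end{itemize}
\end{lem}
\begin{proof}
(a) This is Hall's theorem, since any $t-1$ edges include a long edge.

(b) We move from a coloring $\vph$ toward a coloring $\psi$. If $\vph$ does not use
$\psi(e)$ for some $e$, then we recolor $e$. Otherwise $\psi$ permutes the colors of
$\vph$. So it suffices to perform a \emph{rotation}: given edges $e_1,\ldots,e_s$ with
colors $c_1,\ldots,c_s$, where $c_{i+1}\in R(e_i)$ with indices modulo $s$, we must
give each $e_i$ the color $c_{i+1}$. We use induction on $s$. If $s=2$, this is a
swap. If $R(e_i)$ contains some $c_j$ with $j\notin\{i,i+1\}$, then we rotate
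$e_i,e_j,e_{j+1},\ldots,e_{i-1}$ and then $e_i,\ldots,e_{j-1}$. If $R(e_i)$ contains
an unused color, then we move $e_i$ to that color and recolor
$e_{i-1},e_{i-2},\ldots,e_i$ in turn. So assume neither happens. Each $R(e_i)$ lacks
at most two of the $t$ used colors, so $s\in\{3,4\}$.

Call the other $t-s$ edges \emph{outer}. Suppose the color of an outer edge $f$ lies
in some $R(e_i)$. If $R(f)$ has an unused color, then we recolor $f$, rotate as above,
and restore $f$. So we assume that each such $R(f)$ contains only used colors.

Suppose the color $\gamma$ of an outer edge $f$ lies in every $R(e_i)$. Since $R(f)$
lacks at most two used colors, it contains some $c_i$. Swap $f$ with $e_i$, then $e_i$
with $e_{i+1}$, and so on, and finally $e_{i-1}$ with $f$. This performs the rotation.
If $s=4$, then every outer color can serve as $\gamma$. If $s=3$, then each $R(e_i)$
lacks at most one outer color, and lacks none if $e_i$ is long. So $\gamma$ exists
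unless $t=6$, no $e_i$ is long, and the outer colors are $\gamma_1,\gamma_2,\gamma_3$,
where $R(e_j)$ lacks $\gamma_j$.

In this last case, suppose an outer edge $f$ has color $\gamma_j$ and
$c_j,c_{j+1}\in R(f)$. Then we can rotate by swapping the pairs $(f,e_{j+1})$,
$(f,e_j)$, $(e_{j+1},e_{j+2})$, $(f,e_{j+2})$, in this order. So we may assume that
each outer list lacks some $c_i$. Two outer edges, $f$ and $f'$, are long. Their lists
contain $\gamma_1,\gamma_2,\gamma_3$, and $R(f)$ contains $c_j$ and $c_{j+1}$ for some
$j$. The third outer list contains at least two of $\gamma_1,\gamma_2,\gamma_3$. Hence
at most two swaps among the outer edges give $f$ the color $\gamma_j$. We now rotate,
and then undo these swaps.

(c) The lists $I$ are admissible, except that an edge that flips may be one color
short.

Assume (i). If $S$ has an $I$-coloring, then we are done. Otherwise some
$J\subsetneq S$ violates Hall's condition. Every $I(e)$ has size at least $t-3\ge 2$,
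so $|J|\ge 3$, and some edge of $J$ does not flip. Thus $|J|=t-1$, and
$D:=\bigcup_{e\in J}I(e)$ has size $t-2$. Some $e\in J$ is long. It must flip, with
$I(e)=D$, so $\alpha,\beta\notin D$. In each of the two colorings, give $e$ whichever
of $\alpha,\beta$ is in its list. Color $J-e$ from $D$, starting with the other edge
that flips, if it is in $J$. The edge $f\notin J$ has two colors in $I(f)\setminus D$.
If one is outside $\{\alpha,\beta\}$, then use it. Otherwise give $f$ whichever of
$\alpha,\beta$ is not on $e$.

Assume (ii), and assume (i) fails. Then $e$ flips and $U=I(e)\cup\{c\}$ for some
$c\notin R(e)\cup R'(e)$, so $|U|=t-1$ and $\alpha,\beta\notin U$. Add a new color $*$
to $I(f)$ for each edge $f$ that flips. The new lists are admissible and have a
coloring, by (a). Replace $*$ by $\alpha$ or $\beta$, as each of $R$ and $R'$ requires.

Assume (iii). Use $\alpha$ and $\beta$ on the two edges that flip. After we delete
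$\alpha$, the other $t-2$ lists have size at least $t-3$, and their union has size at
least $t-2$. So Hall's theorem applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{crown-lem}]
We keep the notation of the definitions of crown and tail. Let $p_1,\ldots,p_{2r}$ be
the edges of $P$ in order, and write $y:=p_1$ and $y':=p_{2r}$. The tail is
\emph{attached} if $z_0$ or $z_n$ is a rim vertex, and otherwise it is
\emph{detached}. The \emph{root} $b$ of an attached tail is $z_0$ if this is a rim
vertex, and otherwise it is $z_n$. Note that if $z_0=w$, then $\ell_1$ is a 2-vertex.

Let $S$ be the set of all $t$ edges from $w$ to small vertices. Let $O$ consist of the
edges outside $S$ that are incident with links. If the tail is attached, then add to
$O$ every edge outside $P$ that joins a vertex of
$\{w_1,\ldots,w_r,z_1,\ldots,z_{n-1}\}$ to a 2-vertex or to a 3-neighbor of $w$. Let
$H:=P\cup O$. If the tail is detached, then no edge of $O$ is adjacent to an edge
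of~$P$.

\medskip
\noindent\textbf{Colorings of $H$.}
Suppose the edges outside $H\cup S$ are colored and $S$ is absent. An edge $uv$, with
$u$ small, can be removed greedily whenever the number of other edges remaining at $u$
(colored or not), plus the number of colors forbidden on $uv$, is at most the number
of edges at $v$ that are absent or removed. This gives three facts.
\begin{itemize}
\item[(G1)] $H$ is greedy, and so is $P$ when $O$ is colored. Both remain greedy if we
forbid one color on one of $y$ and $y'$.
\item[(G2)] If the two rim edges at $u_j$ are colored, where $0<j<r$, then the rest of
$H$ is greedy.
\item[(G3)] If $P$ is absent, then $O$ is greedy.
\end{itemize}
For (G1), remove $P$ in order, starting from an end with no forbidden color. For (G2),
remove it from both ends toward $u_j$. In all three cases, each rim vertex has now lost
an edge. For $i=1,\ldots,n$, remove the edges from $\ell_i$ to its pivot, to $z_{i-1}$,
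and to $z_i$, in this order, skipping those in $S$. This is allowed because $z_{i-1}$
has already lost an edge and, by (T2), the pivot has lost two. Finally, remove the
remaining edges of $O$; each has at most one other present edge at its small end.

Next we order $O$. If $z_0=w$ and the tail is attached, then at $\ell_i$ we take the
edges to $z_i$, to $z_{i-1}$, and to the pivot, in this order. Otherwise we take the
edges to $z_{i-1}$, to $z_i$, and to the pivot. The other edges of $O$ have rank at
most 1 in any order. Now each of $z_1,\ldots,z_{n-1}$ has an edge of rank 0 and another
of rank at most 1. The root has an edge of rank 0 in $O$, and no other rim vertex has
an edge of rank 2 in $O$. So Corollary~\ref{rank-cor} gives the following.
\begin{itemize}
\item[(E1)] If the tail is attached, then $H$ has a coloring even if we forbid one
color on each of $y$ and $y'$.
\item[(E2)] Suppose the tail is attached and the two rim edges at $u_j$ are colored,
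where $0<j<r$. Then the rest of $H$ has a coloring even if we forbid one color on
whichever of $y,y'$ lies on the same side of $u_j$ as $b$.
\item[(E3)] If the tail is detached, then $O$ has a coloring even if we forbid one
color on $\ell_1z_1$.
\end{itemize}
For (E1), at each 3-vertex of $P$ put first the edge that is farther from $b$. For (E2)
do the same, but reverse the choice beyond $u_j$. In both cases each rim vertex other
than $b$ has a rim edge of rank 0, and $b$ has a rim edge of rank 1. For (E3), the edge
$\ell_1z_1$ now has rank 1, and $\ell_2z_1$ has rank 0.

\medskip
\noindent\textbf{Reduction to one coloring of $G-H-S$.}
Restore $S$. At each $u_i$ with $i\ge 1$, put the edge to $w_i$ first. Put $wu_0$ first
at $u_0$, and put every other edge of $S$ last at its small end. Now $w$ and each rim
vertex have an edge of rank 0 and an edge of rank 1. By Corollary~\ref{rank-cor} and
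Lemma~\ref{kernel-lem}, every coloring of $G-H-S$ extends to $G$, and adjacent colorings
have adjacent extensions. Since $G-H-S$ is $L$-swappable, it remains to show that any
two extensions $\vph_1,\vph_2$ of one fixed coloring are equivalent.

For each small neighbor $u$ of $w$, choose a set $A_u\subseteq L(wu)$ of size $t$ that
contains $\vph_1(wu)$ and $\vph_2(wu)$ and avoids the fixed colors at $w$. A
\emph{state} is a coloring of $H$. Given a state, form $R_u$ from $A_u$ by deleting the
colors on the edges at $u$ other than $wu$. We write $A_i$ and $R_i$ for $A_{u_i}$ and
$R_{u_i}$. By (H1), Lemma~\ref{star-lem} applies to $S$ with the lists $R_u$, where the
long edges are those to 2-vertices.

A state is \emph{feasible} if these lists admit a coloring of $S$. All its extensions
from these lists are then equivalent, by Lemma~\ref{star-lem}(b). Two feasible states
are \emph{linked} if their extensions are equivalent. We must show that all feasible
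states are linked.

A swap on a chain of $H$ changes $R_u$ only if $u$ is an end of the chain. So at most
two edges of $S$ flip, and we define $U$ for this swap as in Lemma~\ref{star-lem}(c).
We say the swap \emph{lifts} if the two states have adjacent extensions; they are then
feasible and linked. Below, (i), (ii), and (iii) denote the three sufficient conditions
in that lemma.

\begin{clm}
\label{exit-clm}
A feasible state with $R_0=R_r$ is linked to a state that differs from it on $y$ or
$y'$. If $y$ and $y'$ start with the same color, then only one of them changes.
\end{clm}
\begin{clmproof}
Let $C:=R_0=R_r$. Follow any sequence of valid swaps in $H$, and stop after the first
swap that changes $y$ or $y'$. If it changes both, then its chain is a $u_0,u_r$-path.
This path has even length, so $y$ and $y'$ exchange two distinct colors, neither of
which is in $C$. Thus, for every swap we perform, $C\subseteq U$.

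If $|C|=t$, then all these swaps lift by (i), and (G1) provides a sequence that changes
$y$. So assume $|C|=t-1$. Since the state is feasible, some $R_u$ has a color outside
$C$. By (i), it suffices to change $y$ or $y'$ while keeping the colors at $u$ fixed.
If $u$ is not on $P$, then we fix $O$ and use (G1). If $u$ is on $P$ and the tail is
attached, then we use (G2) and (E2). If $u$ is on $P$ and the tail is detached, then we
first fix $P$ and use (G3) and (E3) to reach a state with $R_{\ell_1}\not\subseteq C$.
We then continue with $\ell_1$ in place of $u$.
\end{clmproof}

\medskip
\noindent\textbf{Case 1: $A_0\ne A_r$.}
For $c\in A_0\setminus A_r$, let $\mathcal{Y}_c$ be the set of states in which $y$ is
not colored $c$. For $c'\in A_r\setminus A_0$, define $\mathcal{Y}'_{c'}$ in the same
way using $y'$. The states in each of these sets are feasible, and they are linked to
each other by (G1) and (ii). A feasible state in none of the sets has
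$R_0=R_r=A_0\cap A_r$. By Claim~\ref{exit-clm}, it is linked to a state in one of them.

It remains to link each $\mathcal{Y}_c$ to each $\mathcal{Y}'_{c'}$. If the tail is
attached, then these sets intersect, by (E1). If it is detached, then use (E3) to color
$O$ so that $R_{\ell_1}$ has a color outside $A_0\cap A_r$. Now every valid swap within
$P$ lifts, by (ii). By (G1), such swaps lead from $\mathcal{Y}_c$ to
$\mathcal{Y}'_{c'}$.

\medskip
\noindent\textbf{Case 2: $A_0=A_r$.}
Call this set $A$. A state is \emph{split} if $y$ and $y'$ have different colors. A
split state is feasible, since $R_0\cup R_r=A$. By Claim~\ref{exit-clm}, every feasible
state is linked to a split state. So it suffices to link the split states.

\begin{clm}
\label{split-clm}
Two $(\alpha,\beta)$-adjacent split states are linked, provided that no chain of $H$ on
which they differ contains both $y$ and $y'$.
\end{clm}
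\begin{clmproof}
First swap those chains that contain neither $y$ nor $y'$. For each we have
$A\subseteq U$, so (i) applies. If just one of $y,y'$ must change, then the other is
colored neither $\alpha$ nor $\beta$, and again $A\subseteq U$.

So suppose that $y$ must change from $\alpha$ to $\beta$ on a chain $K$, and that $y'$
must change from $\beta$ to $\alpha$ on another chain $K'$. Call a small neighbor of
$w$ \emph{idle} if it is an end of neither chain. If $\alpha\notin A$, or if
$\alpha\in R_u$ for an idle $u$, then swap $K'$ first and $K$ second. During each swap,
one of $y,y'$ keeps the color $\alpha$, so $A\subseteq U$. The same works for $\beta$,
in the other order. Otherwise $\alpha,\beta\in A$, and no idle vertex has either color
in its list. In both states, use $\alpha$ and $\beta$ on $wu_0$ and $wu_r$. Among the
other $t-2$ edges of $S$, at most two lead to vertices that are not idle, and these
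have at least $t-3\ge 2$ colors outside $\{\alpha,\beta\}$. The rest have at least
$t-2$ such colors. So we can color these edges greedily, in the same way for both
states.
\end{clmproof}

\begin{clm}
\label{whole-clm}
A valid $(\alpha,\beta)$-swap on all of $P$, with $\alpha,\beta\in A$, lifts unless the
lists $R_u$ with $u\notin\{u_0,u_r\}$ all equal one set of size $t-2$ that contains
exactly one of $\alpha,\beta$.
\end{clm}
\begin{clmproof}
The edges $wu_0$ and $wu_r$ flip in opposite directions, and no other list changes. If
$\alpha,\beta\in U$, then $A\subseteq U$ and we use (i). Otherwise we use (iii).
\end{clmproof}

Let $\tau$ be a coloring of $O$. It leaves lists $L_\tau$ of size at least 2 on $P$.
Form a cycle $Z$ from $P$ by identifying $u_0$ and $u_r$. The split states that extend
$\tau$ correspond to the $L_\tau$-colorings of $Z$. Call $\tau$ \emph{good} if all these
states are linked. By Lemma~\ref{cycle-lem}(a) and Claim~\ref{split-clm}, $\tau$ is good
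whenever $L_\tau$ is not rotating.

\begin{clm}
\label{move-clm}
For every coloring $\tau'$ of $O$, every split state is linked to a split state that
extends $\tau'$.
\end{clm}
\begin{clmproof}
By (G3), we may assume that the given state extends a coloring $\tau$ that is
$(\alpha,\beta)$-adjacent to $\tau'$. Apply Lemma~\ref{cycle-lem}(b) to $L_\tau$ and
$L_{\tau'}$. This gives two adjacent split states. If $L_\tau$ is rotating, then we
choose the first to be the given state. Otherwise $\tau$ is good, so the first is linked
to the given state.

We check the proviso of Claim~\ref{split-clm}. Suppose $y$ and $y'$ both change color.
They lie in a chain of $Z$ with exactly one edge $e$ that is not double. The list of $e$
changes, so an edge of $O$ at its rim vertex is colored $\alpha$ or $\beta$. Hence the
other rim edge at that vertex is also not double, and the chain is not all of $Z$. So in
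$P$ the chain falls into two paths, one containing $y$ and one containing $y'$. One of
these has only double edges. No edge of $O$ colored $\alpha$ or $\beta$ meets it, so it
is a whole chain of $H$.
\end{clmproof}

By Claim~\ref{move-clm}, we only need to find one good coloring $\tau$.

Suppose $L_\tau$ is rotating, with colors $c_1,\ldots,c_{2r}$; so $c_1$ is in the lists
of both $y$ and $y'$. If all the lists are equal, then the two split states differ by
the swap on all of $P$, and we choose the labels so that $c_1\in A$ if possible.
Otherwise, by (G1), the two states are joined by swaps within $P$, none of which changes
both $y$ and $y'$. By~\eqref{propagate}, every coloring of the path $P$ gives $c_1$ to
$y$ or to $y'$. So in each of these swaps, one of $y,y'$ keeps the color $c_1$. In both
cases, we call these the \emph{joining swaps}. If $c_1\notin A$, then each joining swap
has $A\subseteq U$, so $\tau$ is good. Hence we may assume the following.
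\begin{itemize}
\item[($\ast$)] For every coloring $\tau$ of $O$, the lists $L_\tau$ are rotating and
$c_1\in A$.
\end{itemize}
Each joining swap now has $A\setminus\{c_1\}\subseteq U$, unless it is a swap of the
kind in Claim~\ref{whole-clm}.

\smallskip
\noindent\textbf{Case 2.1: the tail is detached.}
Here $L_\tau$ does not depend on $\tau$. By (E3), choose $\tau$ so that
$R_{\ell_1}\not\subseteq A\setminus\{c_1\}$. Each joining swap lifts, either by (i) or,
since $|R_{\ell_1}|\ge t-1$, by Claim~\ref{whole-clm}. So $\tau$ is good.

\smallskip
In the remaining cases the tail is attached. Say $b=w_i$, and let $p:=u_{i-1}w_i$. By
the \emph{full list} of a rim edge we mean its list before $O$ is colored.

\smallskip
\noindent\textbf{Case 2.2: some rim edge not incident with $b$ has a color outside $A$
in its full list.}
By symmetry, such an edge comes before $p$ on $P$. Let $p_j$ be the first one, and give
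it a color $\gamma\notin A$. Make the rim edges before $p_j$ and after $p$ absent. Add
an edge $p^*$ parallel to $p$, with the same list; so $b$ still has at most $k$ present
edges. At each 3-vertex of $P$, order the edges as on $P$, with $p^*$ last. The root $b$
has an edge of rank 0 in $O$, and $p$ has rank 1. Every other rim vertex has an absent
edge or a rim edge of rank 0, and it has no edge of rank 2. So Corollary~\ref{rank-cor}
colors all these edges together with $O$. Let $\tau$ be the resulting coloring of $O$.

We have $c_j\in A$, by ($\ast$) if $j=1$, and otherwise by the choice of $p_j$. So
$\gamma=c_{j+1}$. By~\eqref{propagate}, the edge before $p$ has a color in $L_\tau(p)$.
But so do $p$ and $p^*$, and these three colors are distinct. This contradicts ($\ast$).

\smallskip
\noindent\textbf{Case 2.3: the full list of every rim edge not incident with $b$ lies in
$A$.}
Since $b$ has at least three edges in $H$, the full list of $p$ has at least three
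colors. Choose two of them that are both in $A$ or both outside $A$. We claim that some
coloring $\tau$ of $O$ avoids both at $b$. To see this, regard the two rim edges at $b$
as carrying these colors, and regard the other rim edges as absent. In our order on $O$,
only $b$ can fail to be satisfied, and only if $b=z_0$ and $b$ is a pivot. We use (T3).
If $z_n=b$, then $\ell_nb$ has rank at most 1. Otherwise, take the link $\ell_j$ given by
(T3), and at $\ell_j$ put the edge to $b$ before the edge to $z_j$. Now $b$ is satisfied,
and we must check $z_j$. If $j<n$, then $z_j$ is rich, so it has an edge of rank at most
1 to a 2-vertex other than $\ell_{j+1}$. If $j=n$, then $z_j$ is $w$, or is a rim vertex
with two absent edges, or is satisfied by two earlier links. So Corollary~\ref{rank-cor}
gives $\tau$.

By ($\ast$), the two chosen colors form $L_\tau(p)$. By ($\ast$) and the hypothesis of
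this case, all of $c_1,\ldots,c_{2r}$ lie in $A$, except possibly $c_{2i}$. Since
$L_\tau(p)=\{c_{2i-1},c_{2i}\}$, also $c_{2i}\in A$. So all the lists $L_\tau$ lie in $A$.

Suppose $r\ge 2$. If $A_j\ne A$ for some $j$, then a color of $A_j\setminus A$ always
stays in $R_j$, and the joining swaps lift by (ii). So assume that $A_j=A$ for all $j$.
A swap on all of $P$ lifts by Claim~\ref{whole-clm}, since $R_1$ contains neither of its
colors. Take any other joining swap, and say $y$ keeps the color $c_1$. If $c_1\in U$,
then (i) applies, so assume $c_1\notin U$. At most $r$ rim edges have color $c_1$. So,
both before and after the swap, one of the $r+1$ vertices $u_j$ has no rim edge of that
color. These two vertices differ, since $c_1\notin U$. Hence they are the ends of the
chain, and their edges to $w$ flip in opposite directions. The list $R_0$ is unchanged
and has size $t-1$, so (iii) applies with $\beta=c_1$. Thus $\tau$ is good.

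Finally, suppose $r=1$. Both rim edges have the same list $\{\alpha,\beta\}\subseteq A$.
By Claim~\ref{whole-clm}, $\tau$ is good unless the lists $R_u$ with
$u\notin\{u_0,u_1\}$ all equal one set of size $t-2$. In that event $m=2$. By (H2), some
3-neighbor $u$ of $w$ has an edge $uw_1$, which lies in $O$. Its color $\gamma$ lies in
$A_u$, since $|R_u|=t-2$. With $P$ and $S$ absent, $uw_1$ has at least two available
colors, so we can recolor it to get a new coloring $\tau'$ of $O$. Now $\gamma\in R_u$,
and the lists $L_{\tau'}$ lie in $\{\alpha,\beta,\gamma\}$. If $\gamma\notin A$, then the
joining swap for $\tau'$ lifts by (ii). If $\gamma\in A$, then it lifts by
Claim~\ref{whole-clm}, since $R_u$ has changed and the other lists named there have not.
So $\tau'$ is good.
\end{proof}

\section{Proofs of Structural Lemmas}
\label{structural-sec}

Both proofs use the same charges. Let $k\ge 11$, and let $G$ be a connected plane graph
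with $1\le\Delta(G)\le k$ and no light edge. Then $G$ has minimum degree at least 2, and
its vertices of degree at most 5 are pairwise nonadjacent. We form a plane multigraph $M$
on the other vertices, as follows.

For each vertex $u$ of degree 3, 4, or 5, join consecutive neighbors of $u$ by new edges
drawn alongside the paths through $u$, and delete $u$. This leaves a face bounded by a
cycle of length $d(u)$, which we say is \emph{occupied} by $u$. Replace each 2-vertex by
an edge between its neighbors, and record the 2-vertex as a \emph{mark} on that edge.
Finally, while two parallel edges bound a face of length 2, merge them into one edge that
carries the marks of both.

The multigraph $M$ is connected and has no loops. If it is a single edge, then $G$
consists of two $k$-vertices and at least $k-1$ common 2-neighbors. These 2-vertices form
a dense set when $k=11$, and any three of them give a heavy crown with a tail. So we
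assume that $M$ is not a single edge. Then all its faces have length at least 3.

A corner of $M$ is \emph{filled} if its face is occupied by a 3-vertex, and otherwise it
is \emph{open}. For a vertex $v$ of $M$, let $f$ and $h$ be the numbers of its filled and
open corners. Let $q$ be the number of its corners in faces occupied by 4-vertices or
5-vertices, let $q_5$ count those for 5-vertices, and let $g:=h-q$. Let $m$ be the number
of marks on its edges. Thus $v$ has $m$ 2-neighbors and $f$ 3-neighbors in $G$. Since $G$
is simple,
\begin{equation}
\label{degree}
d_G(v)\ \le\ d_M(v)+f+q+m\ =\ 2d_M(v)-g+m.
\end{equation}
Give each vertex $v$ of $M$ the charge $d_M(v)-6$, and give each face of length $j$ the
charge $2j-6$. By Euler's formula, the total is $-12$. Let each occupied face share its
charge equally among its corners. Now $v$ has charge
\[
\mu(v):=d_M(v)-6+\tfrac12 q+\tfrac{3}{10}q_5,
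\qquad\text{and}\qquad \sum_v\mu(v)\le -12.
\]

\begin{proof}[Proof of Structural Lemma~\ref{struct1}]
Let $k\ge 12$, and suppose that no heavy crown has a tail. We will move charge so that
every vertex ends nonnegative, which is a contradiction.

If $h\ge 1$, then the open corners at $v$ divide its edges in $M$ into $h$ intervals,
called \emph{sectors}. An edge or a sector is \emph{marked} if it carries a mark, and
\emph{doubly marked} if it carries at least two. A vertex is \emph{crowded} if it has a
doubly marked sector.

\begin{clm}
\label{charge-clm}
If $d_G(v)\le 10$, then $\mu(v)\ge 0$. If $d_G(v)\ge 11$ and $v$ is not rich, then
$\mu(v)\ge q/2$. If $v$ is rich, then $\mu(v)\ge (h-m)/2+3q_5/10$.
\end{clm}
\begin{clmproof}
If $d_G(v)\le 10$, then $f=m=0$. If $d_G(v)\le 8$, then also $q=0$, so $d_M(v)\ge 6$. If
$d_G(v)\in\{9,10\}$, then by~\eqref{degree} either $d_M(v)\ge 6$, or $d_M(v)=5$ and
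$q\ge 4$. This proves the first statement. Next, note that $m\ge 1$ implies
$d_G(v)=k\ge 12$. So in the second statement $d_G(v)-m\ge 11$, and~\eqref{degree} gives
$d_M(v)\ge 6$. In the third, \eqref{degree} gives $d_M(v)-6\ge(g-m)/2$.
\end{clmproof}

Call a vertex $w$ \emph{needy} if $\mu(w)<0$.

\begin{clm}
\label{needy-clm}
Let $w$ be needy. Then $q\ge 1$, one sector at $w$ has exactly two marks, and every other
sector has exactly one. The two marks and the filled corners between them form a heavy
crown with center $w$. Also, $\mu(w)\ge -1/2$, and $\mu(w)\ge -1/5$ if $q_5\ge 1$.
\end{clm}
\begin{clmproof}
By Claim~\ref{charge-clm}, $w$ is rich and $m\ge h+1$. Since $q\le d_M(w)<6-q/2$, we have
$q\le 3$. By~\eqref{degree}, the number $t=f+m$ of small neighbors satisfies
$t\ge 12-d_M(w)-q>6-q/2$. So $t\ge 6$ if $q\le 2$, while $t\ge 5$ and $m\ge 4$ if $q=3$.
If $m=2$, then $h\le 1$ and $f\ge 4$, so every edge of $M$ at $w$ borders a filled corner.
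Hence every crown with center $w$ is heavy.

Form a multigraph $\Gamma$ on the neighbors of $w$ in $M$. Each 3-neighbor of $w$ gives an
edge between its other two neighbors, and each 2-neighbor gives a loop at its other
neighbor. The neighbors in one sector lie in one component of $\Gamma$. If $h=0$, then
$\Gamma$ is connected and has a cycle that is not a loop. Since $m>h$ and $m\ge 2$, some
component has two loops, and a path between them gives a crown.

Suppose this component has a third loop, or a cycle that is not a loop. Then we can leave
the crown along an unused edge and continue until we take a third loop, return to the
crown, or close a cycle. This is a tail in which every pivot is $w$. Two loops in another
component also give such a tail, from $w$ to $w$. So the component of the crown is a tree
with two loops, and every other component has at most one loop. Thus $h\ge 1$, and $m$
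exceeds the number of marked sectors by at most 1. It follows that $m=h+1$ and that every
sector is marked. The filled corners between the two marks in one sector form a trail in a
tree, so they give the path of the crown.

If $q=0$, then $d_M(w)-6\ge(g-m)/2=-1/2$, so $d_M(w)\ge 6$ and $w$ is not needy. The bounds
on $\mu(w)$ follow from Claim~\ref{charge-clm}.
\end{clmproof}

A \emph{fan} at a rich vertex $v$ is a walk in $G$ that leaves $v$ through a mark, and then
passes through the 3-vertices of zero or more consecutive filled corners of the same
sector, starting next to that mark. These small vertices are its links, and each 3-vertex
among them has pivot $v$. If $vv'$ is an end edge of a marked sector at $v$, then \emph{the
fan from $v$ to $v'$} starts at the mark nearest to that end and stops at that end. It has
just one link if $vv'$ is marked.

A \emph{route} from a needy vertex $w$ is a concatenation of fans in which consecutive links
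are distinct. We require that the first be the fan from $w$ to the end of one of its
sectors, and that this end edge not be doubly marked.

\begin{clm}
\label{route-clm}
Let $w\ell_1z_1\ell_2z_2\cdots\ell_nz_n$ be a route from a needy vertex $w$. Then
$w,z_1,\ldots,z_n$ are distinct, none of $z_2,\ldots,z_n$ lies in the crown at $w$, and
$z_n$ is not crowded.
\end{clm}
\begin{clmproof}
If $\ell_1$ is not in the crown, then neither is $z_1$, since otherwise $w\ell_1z_1$ is a
tail. If $\ell_1$ is in the crown, then we show that $\ell_2$ is not. When $\ell_2$ belongs
to the first fan, its corner does not lie between the two marks. Otherwise $\ell_1$ is a
mark on the end edge, which is not doubly marked. Then $r\ge 2$, so $\ell_1$ is the only
2-vertex of the crown adjacent to $z_1$.

Now suppose that some $z_i$ with $i\ge 2$ lies in the crown or repeats an earlier vertex.
Stop at the first such $z_i$, and omit $w\ell_1$ if $\ell_1$ is in the crown. We show that
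what remains is a tail. Each new vertex $z_j$ is adjacent to no small vertex of the crown
and to no link before $\ell_j$. So the links are distinct and outside the crown, and (T1)
and (T2) hold. For (T3), suppose the tail starts at $z_1$ and $z_1$ is a pivot. The fan at
$z_1$ either contains the last link of the tail or ends at a rich vertex, as required. This
contradiction proves the first two statements.

Suppose $z_n$ is crowded. Take two marks in one of its sectors. Leave $z_n$ through one that
is not $\ell_n$, pass through the filled corners between them, and return to $z_n$ through
the other. The extended walk repeats a vertex, so the same argument gives a tail. The only new
possibility in checking (T3) is that the fan at $z_1$ is followed by the last mark. Then the
tail ends where it began, so (T3) again holds.
\end{clmproof}

We now set aside \emph{pots}, each with charge $1/2$. A vertex of degree at least 11 in $G$
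that is not rich has a pot for each of its $q$ corners in faces occupied by 4-vertices or
5-vertices. A rich vertex with $h\ge 1$ that is not crowded has a pot for each of its $h-m$
unmarked sectors. By Claim~\ref{charge-clm}, every vertex can afford its pots.

Each needy vertex $w$ chooses an incident face occupied by a 5-vertex if there is one, and
otherwise a face occupied by a 4-vertex. It will take $1/5$ or $1/2$, respectively, from one
pot. By Claim~\ref{needy-clm}, this makes its charge nonnegative. Write the vertices of the
chosen face clockwise as $v_0,v_1,\ldots$, with $v_0=w$ and cyclic indices. At $v_i$, the
\emph{forward} sector contains the boundary edge $v_iv_{i+1}$, and the \emph{backward} sector
contains $v_iv_{i-1}$. These sectors differ if $v_i$ is rich and not crowded, since then
$h\ge m\ge 2$. This ensures that consecutive links are distinct in the routes below. The
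\emph{pot of the corner} at $v_i$ is the pot for that corner if $v_i$ is not rich, and is the
pot for the forward sector if $v_i$ is rich. Each pot belongs in this way to at most one corner.

\begin{itemize}
\item[(R1)] Suppose $v_0v_1$ is not doubly marked. Follow the fans from $v_0$ to $v_1$, from
$v_1$ to $v_2$, and so on, until reaching a vertex that is not rich or whose forward sector is
unmarked. Then $w$ uses the pot of that corner.
\item[(R2)] Suppose $v_0v_1$ is doubly marked; so $v_0v_{-1}$ is not. Take $i\ge 0$ maximum such
that the edges $v_0v_{-1},\ldots,v_{1-i}v_{-i}$ are marked and $v_{-1},\ldots,v_{-i}$ are rich,
and follow these marks to $v_{-i}$.
\begin{itemize}
\item[(a)] If the backward sector of $v_{-i}$ is unmarked, then $w$ uses the pot for this sector.
\item[(b)] Otherwise, follow the fan from $v_{-i}$ to $v_{-i-1}$. Then $w$ uses the pot of the
corner at $v_{-i-1}$.
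\end{itemize}
\end{itemize}

Each rule follows a route. By Claim~\ref{route-clm}, it stops before returning to $w$, and its
last vertex is not crowded. That vertex has a small neighbor, so it has degree at least 11. Hence
the pots named in (R1) and (R2a) exist. In (R2b) we must check that if $v_{-i-1}$ is rich, then
its forward sector is unmarked. By the choice of $i$, the edge $v_{-i}v_{-i-1}$ is unmarked. So
the last link is a 3-vertex whose neighbors are $v_{-i}$, $v_{-i-1}$, and an earlier vertex $z$ of
the route. Its corner at $v_{-i-1}$ lies in the forward sector. If that sector were marked, then a
fan at $v_{-i-1}$ would extend the route back to $z$, contrary to Claim~\ref{route-clm}.

It remains to show that no pot gives away more than $1/2$. Suppose that $w$ uses a pot by (R2a),
and another needy vertex $w^*$ also uses it. Follow the route of $w^*$ until one of its fans first
ends on the path $v_0v_{-1}\cdots v_{-i}$. Then follow the marks of this path back to $w$. This is
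a route from $w^*$ to the crowded vertex $w$, contrary to Claim~\ref{route-clm}.

So suppose that a pot is used only by (R1) and (R2b). All its users chose the same face. By
Claim~\ref{route-clm}, no fan of a route ends at a needy vertex. Hence at most one user arrives
clockwise and at most one arrives counterclockwise. If the face has length 5, then they take at
most $2/5$ in total. So assume that the face is $v_0v_1v_2v_3$, that $v_0$ uses the pot by (R2b),
and that another vertex $w^*$ uses it by (R1). The crown at $v_0$ consists of $v_0$, $v_1$, and the
two marks on $v_0v_1$. The route of $v_0$ reaches $v_3$, so $w^*\in\{v_1,v_2\}$.

Suppose $w^*=v_2$. The fan from $v_2$ to the crowded vertex $v_1$ cannot be a route, so $v_1v_2$ is
doubly marked. Its two marks give a tail from $v_1$ to $v_2$ and back, a contradiction.

Suppose instead that $w^*=v_1$. The two routes end at the same vertex $v\in\{v_2,v_3\}$, and together
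they have three fans. Write $\{x,x'\}=\{v_0,v_1\}$, where the route of $x$ has one fan and the route
of $x'$ has two. Consider the crown with center $x$, whose only rim vertex is $x'$. Follow the route
of $x'$ to $v$. If this route begins by crossing a mark of the crown to $x$, then omit that step, and
read the next link as a link from $x'$ with pivot $x$. From $v$, retrace the fan of $x$, and stop at
the first vertex that is in the crown or has been visited.

The two links used at $v$ are distinct. Otherwise they would be one filled corner and $d_M(v)=2$,
whereas a vertex with a pot has $d_M(v)\ge 6$ or $h\ge 2$. As in Claim~\ref{route-clm}, all the links
are therefore distinct and outside the crown. The retraced 3-vertices have pivot $x$, so (T1) and (T2)
hold. The first fan of $x'$ ends at a rich vertex, so (T3) holds. Thus the crown at $x$ has a tail, a
contradiction.

So every vertex and pot ends with nonnegative charge, which completes the proof.
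\end{proof}

\begin{proof}[Proof of Structural Lemma~\ref{struct2}]
Let $k=11$, and let $T$ be the set of all small vertices. A vertex of degree 6 or 7 has $f=q=m=0$, so
its charge is nonnegative. For every vertex $v$ of $M$, \eqref{degree} says that
$d_G(v)\le 2f+2q+g+m$. Hence
\[
\mu(v)\ \ge\ f+g+\tfrac32 q-6\ \ge\ \tfrac34\,(d_G(v)-8)-\tfrac12 f-\tfrac34 m.
\]
If $d_G(v)\in\{8,9\}$, then $f=m=0$, so again $\mu(v)\ge 0$. Let $W$ be the set of vertices of degree 10
or 11, and note that $N(T)\subseteq W$. When we sum over $W$, each 3-vertex is counted three times by
$f$, and each 2-vertex is counted twice by $m$. Therefore
\[
-12\ \ge\ \sum_{v\in W}\mu(v)\ \ge\ \tfrac32\,\bigl(a(W)-|T|\bigr).
\]
So $|T|>a(W)\ge a(N(T))$, and $T$ is dense.
\end{proof}

\end{document}
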